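\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\Nf}{{\mathcal N}}
\newcommand{\Er}{{\mathcal E}}
\newcommand{\Ga}{{\mathcal G}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\begin{document}

\title[Nodal sets for Coulomb Hamiltonians]{On the size of nodal sets of
eigenfunctions of many-particle Coulomb Hamiltonians}
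\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau's nodal bounds are established for the Schr\"odinger operator of any
number of particles with Coulomb interactions on the three-dimensional torus.
The upper bound is of optimal order both in the energy and in the coupling,
and its constant is polynomial in the number of particles. For atoms and
molecules, the nodal set of every bound state is shown to have bounded measure
per unit volume in large balls. The main tool is an Almgren type monotonicity
formula, averaged over a family of weights, in which the remainder of the
Cauchy--Schwarz inequality absorbs the singular potential.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper deals with the hypersurface measure of the set on which the wave
function of a system of charged particles vanishes.

Consider $N\geq1$ particles with positions $x^1,\dots,x^N$ and $M\geq 0$ fixed
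centres $X^1,\dots,X^M$, $N+M\geq2$, either in $\R^3$ or in
$\T^3=\R^3/\Z^3$. Their stationary states solve
\begin{equation}\label{eq:S}
-\Delta\psi+V\psi=E\psi
\end{equation}
in dimension $n=3N$, with
\begin{equation}\label{eq:V}
V(x)=\sum_{i<j}q_{ij}\,G(x^i-x^j)+\sum_{i,m}q'_{im}\,G(x^i-X^m),
\qquad q_{ij},q'_{im}\in\R .
\end{equation}
Here $G(y)=1/|y|$ in $\R^3$, while on $\T^3$ the function $G$ is the periodic
Coulomb potential, i.e.\ the solution of $-\Delta G=4\pi(\delta_0-1)$ with
zero mean. The strength of the interaction is measured by
\[
g=\sum_{i<j}|q_{ij}|+\sum_{i,m}|q'_{im}| .
\]
All solutions are taken real valued. No permutation symmetry is imposed, so
that the spin components of fermionic states are included. The nodal set
$Z(\psi)=\{\psi=0\}$ of such states is the central object of fixed-node Monte
Carlo methods, see \cite{Ce}.

Yau \cite{Y} conjectured that the nodal set of a Laplace eigenfunction with
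eigenvalue $E$ on a closed manifold has measure comparable to $\sqrt E$.
Donnelly and Fefferman \cite{DF} proved this for real analytic metrics, and
Jin \cite{Jin} extended their result to Schr\"odinger operators with real
analytic potentials. Dirichlet eigenfunctions of $C^1$ Euclidean domains are
treated in \cite{LMNN}. For smooth metrics Logunov proved the lower bound
\cite{L2} and a polynomial upper bound \cite{L1}. According to the recent
preprints \cite{O1,O2}, the conjectured upper bound is false in the smooth
class.

The potential \eqref{eq:V} is analytic only away from the collisions. It is
unbounded and, for $N\geq2$, it does not even belong to $L^{n/2}_{\rm loc}$
unless it vanishes. The local behavior of solutions at collisions is described
in \cite{HHS}, and strong unique continuation for many-body operators is proved
in \cite{Ga}. After division by a Jastrow factor \cite{HHO}, equation
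\eqref{eq:S} has bounded coefficients, so that $Z(\psi)$ has locally finite
measure by the theorem of Hardt and Simon \cite{HS}. To our knowledge, an upper
bound of the order predicted by Yau was not known for Coulomb systems. Our
first result provides it.

\begin{Theorem}\label{t:torus}
There is an absolute constant $C$ such that every nontrivial solution
$\psi\in H^2(\T^{3N})$ of \eqref{eq:S}--\eqref{eq:V} satisfies
\begin{equation}\label{eq:main}
\Ha^{3N-1}(Z(\psi))\leq C\,(N+M)^{15}\,\big(1+\sqrt{|E|}+g\big).
\end{equation}
Moreover there exist $c_V,E_V>0$, depending only on $V$, such that
$\Ha^{3N-1}(Z(\psi))\geq c_V\sqrt E$ if $E\geq E_V$.
\end{Theorem}

The new part is \eqref{eq:main}; the lower bound follows quickly from
\cite{L2}. The linear dependence on $g$ is optimal and some power of $N$ is
needed, see Example \ref{ex}. We have not tried to optimize the exponent $15$.
For atoms and molecules we obtain a bound on the nodal measure per unit volume.

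\begin{Theorem}\label{t:mol}
There is an absolute constant $C$ such that every nontrivial solution
$\psi\in H^2(\R^{3N})$ of \eqref{eq:S}--\eqref{eq:V} satisfies
\[
\frac{\Ha^{3N-1}(Z(\psi)\cap B_R)}{|B_R|}
\leq C\,(N+M)^{11}\Big(\frac1R+\sqrt{|E|}+g\Big)
\]
for all $R$ such that $\|\psi\|_{L^2(B_R)}\geq\frac12\|\psi\|_{L^2(\R^{3N})}$.
\end{Theorem}

The bound is uniform in the positions of the nuclei, and $E$ may be an embedded
eigenvalue or a threshold.

Both theorems rest on a doubling inequality which needs no regularity of the
potential. Let $n\geq3$, let $\Sigma\subset\R^n$ be the union of $J\geq1$
affine subspaces of codimension three, in arbitrary position, and let
$\delta(x)=\mathop{\rm dist}(x,\Sigma)$. For $E\in\R$ and $g>0$ we consider
the inequality
\begin{equation}\label{eq:ineq}
|\Delta\psi+E\psi|\leq\frac{g}{\delta}\,|\psi| ,
\end{equation}
and for $0<R<R'$ we set
\begin{equation}\label{eq:Gamma}
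\Gamma(R,R')=n+R\sqrt{|E|}+J^{3/2}Rg
+\log\frac{\|\psi\|_{L^2(B_{R'})}}{\|\psi\|_{L^2(B_R)}} .
\end{equation}

\begin{Theorem}\label{t:doub}
There is an absolute constant $C$ such that, if $\psi\in H^2(B_{5R})$
satisfies \eqref{eq:ineq} and $\psi\not\equiv0$ in $B_R$, then
\[
\int_{B_{2r}}\psi^2\,dx\leq e^{C\,\Gamma(R,5R)}\int_{B_r}\psi^2\,dx
\quad\text{for all }r\in(0,R].
\]
\end{Theorem}

The exponent is linear in $Rg$ and in the dimension. By comparison, division by
a Jastrow factor produces a drift of size $g$, and the estimates for bounded
drifts are quadratic in that size, see \cite{Da}. With an exponent $(Rg)^2$ our
argument would give $g^2$ in \eqref{eq:main} and would lose a factor $R$ in
Theorem \ref{t:mol}. We refer to \cite{DZ,MZ} for quantitative unique
continuation with other classes of singular potentials. The linear dependence
also gives a bound of Landis type on every distant unit ball, which complements
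the isotropic lower bounds of Froese and Herbst \cite{FH}.

\begin{Corollary}\label{c:landis}
Let $\psi\in H^2_{\rm loc}(\R^n)$, $\psi\not\equiv0$, satisfy \eqref{eq:ineq}
and $\log\|\psi\|_{L^2(B_R)}=O(R)$ as $R\to\infty$. Then there is $C_\psi>0$
such that $\|\psi\|_{L^2(B_1(x))}\geq e^{-C_\psi|x|\log|x|}$ for all large $|x|$.
\end{Corollary}

Theorem \ref{t:doub} is proved by means of a frequency function in the sense of
Almgren \cite{Al,GL}. We use its Gaussian version, due to Poon \cite{Po}, in
the Hilbert space form of Agmon and Nirenberg \cite{AN}. The derivative of a
frequency contains a nonnegative Cauchy--Schwarz remainder. We multiply the
Gaussian by $e^{\xi\cdot x}$ and average over $\xi$, chosen as a sum of
independent random vectors, one normal to each subspace of $\Sigma$. At every
point $x$ the remainder then dominates the variance of a quadratic polynomial
in $\xi$. This variance satisfies a Hardy type inequality whose constant can be
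made as large as needed.

Parameters of linear exponential weights are averaged, for a different purpose,
in \cite{HT}. The logarithm of our averaged weight behaves like a multiple of
the sum of the distances from the subspaces, a convex function familiar from
Lavine's commutator method \cite{La}. Hardy inequalities along collision
subspaces were used in \cite{FFT} to control a frequency centred at a point
common to all of them, and they play a similar role in the proof of
\eqref{eq:Ilog} below. To pass from doubling to nodal bounds we follow the
complex analytic method of \cite{DF,Lin}. We apply it on cubes which shrink
near the singular set, as is done near the boundary in \cite{LMNN}, and we keep
track of the dimension.

The plan is the following. Section \ref{s:hardy} contains the Hardy type
inequality and Section \ref{s:freq} the monotonicity formula. Theorem
\ref{t:doub} and Corollary \ref{c:landis} are proved in Section \ref{s:doub}.
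In Section \ref{s:an} we collect two estimates on analytic functions, which are
used in Section \ref{s:nod} to prove Theorems \ref{t:torus} and \ref{t:mol}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $C$ and $c$ are positive absolute constants which may change from line
to line. In particular they never depend on $n$ or $J$.
\item[-] $B_r(x)$ is the open ball with centre $x$ and radius $r$,
$B_r=B_r(0)$, and $Q(x,r)=x+[-r,r]^n$.
\item[-] $\Ha^k$ is the Hausdorff measure and $|S|$ is the Lebesgue measure of
a set $S$.
\item[-] The subspaces forming $\Sigma$ are written as $\{y_a=0\}$,
$1\leq a\leq J$, where $y_a(x)=\pi_ax-c_a$, $c_a\in\R^3$, and
$\pi_a:\R^n\to\R^3$ is linear with $\pi_a\pi_a^*={\rm Id}$. Thus
$\delta=\min_a|y_a|$. We set $\nabla_a=\pi_a\nabla$ and
$\Delta_a=\nabla_a\cdot\nabla_a$.
\end{itemize}

\section{A Hardy type inequality for variances}\label{s:hardy}

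The classical Hardy inequality in $\R^3$ and Fubini's theorem give, for
$u\in H^1(\R^n)$,
\begin{equation}\label{eq:hardy}
\int\frac{u^2}{|y_a|^2}\,dx\leq4\int|\nabla_au|^2\,dx,\qquad
\int\frac{u^2}{\delta^2}\,dx\leq4J\int|\nabla u|^2\,dx .
\end{equation}
Let $\kappa>0$. For $y\in\R^3$ we define a probability measure $\mu_y$ on the
ball $\{|\eta|<\kappa\}\subset\R^3$ by
\[
d\mu_y(\eta)=\frac{e^{\eta\cdot y}}{w_0(y)}\,d\eta,\qquad
w_0(y)=\int_{|\eta|<\kappa}e^{\eta\cdot y}\,d\eta .
\]
The gradient of $\log w_0$ is the mean of $\mu_y$. Its Hessian is the
covariance matrix of $\mu_y$, which is nonnegative and has trace at most
$\kappa^2$.

\begin{Lemma}\label{l:var}
For all $y,p\in\R^3$ and $b\in\R$,
\[
\Var_{\mu_y}\big(b|\eta|^2+p\cdot\eta\big)\geq
\begin{cases}
c\,\kappa^2\,(\kappa^2b^2+|p|^2),&\text{if }\kappa|y|\leq2,\\[2pt]
c\,\kappa^2\,b^2/|y|^2,&\text{if }\kappa|y|\geq1 .
\end{cases}
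\]
\end{Lemma}

\begin{pf}
By scaling we may take $\kappa=1$. Since
$\Var_\mu F=\min_{s\in\R}\int(F-s)^2d\mu$, an inequality $\mu\geq c\mu'$
between probability measures implies $\Var_\mu\geq c\Var_{\mu'}$.

If $|y|\leq2$ then $\mu_y\geq e^{-4}\mu_0$, and the variance with respect to
$\mu_0$ is a positive definite quadratic form in $(b,p)$. This proves the first
estimate, and the second one for $1\leq|y|\leq2$.

Let now $y=(0,0,r)$ with $r\geq2$, and write $\eta=(\eta',\eta_3)$,
$p=(p',p_3)$. The section of the unit ball at height $1-s$ has area at most
$2\pi s$, so that $w_0(y)\leq2\pi e^r/r^2$. The cylinder
\[
\mathcal C=\big\{|\eta'|^2<1/r,\ \ 1-2/r<\eta_3<1-1/r\big\}
\]
lies in the unit ball and has volume $\pi/r^2$. Hence $\mu_y$ is at least
$e^{-2}/2$ times the uniform probability on $\mathcal C$. Under the latter,
$b|\eta'|^2$, $p'\cdot\eta'$ and $b\eta_3^2+p_3\eta_3$ are uncorrelated, and
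$|\eta'|^2$ is uniformly distributed in $(0,1/r)$. The variance of their sum is
therefore at least $b^2/(12r^2)$.
\end{pf}

For $x\in\R^n$ let $\PP_x=\mu_{y_1(x)}\otimes\dots\otimes\mu_{y_J(x)}$, a
probability measure in the variable $\eta=(\eta_1,\dots,\eta_J)$. We denote
by $\EE_x$ and $\Var_x$ the corresponding mean and variance, and we set
\[
\xi=\xi(\eta)=\sum_{a=1}^J\pi_a^*\eta_a\in\R^n,\qquad K=J\kappa,\qquad
w(x)=\prod_{a=1}^J\frac{w_0(y_a(x))}{w_0(y_a(0))}.
\]
Then $|\xi|\leq K$ and
\begin{equation}\label{eq:tilt}
e^{\xi\cdot x}\,d\PP_0=w(x)\,d\PP_x,\qquad
e^{-K|x|}\leq w(x)\leq e^{K|x|}.
\end{equation}
Finally, for $t>0$, let $\Theta_t(x)=w(x)\,e^{-|x|^2/(4t)}$.

\begin{Proposition}\label{p:hardy}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let
$t>0$, let $u\in H^1(\R^n)$ have compact support, and let
\begin{equation}\label{eq:P}
P(x,\eta)=\frac{|\xi|^2}2\,u(x)+\xi\cdot\Big(\nabla u(x)-\frac{x}{2t}\,u(x)\Big).
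\end{equation}
Then
\[
\int(\Var_xP)\,\Theta_t\,dx\geq
\frac{c_0\kappa^2}{J}\int\frac{u^2}{\delta^2}\,\Theta_t\,dx .
\]
\end{Proposition}

\begin{pf}
Fix $x$ and let $\bar\eta_a=\EE_x\eta_a$, so that
$\nabla\log\Theta_t=\sum_a\pi_a^*\bar\eta_a-x/(2t)$. Up to a term which does
not depend on $\eta$, the conditional expectation of $P$ given $\eta_a$ equals
\[
\frac u2\,|\eta_a|^2+(p_a-u\,\bar\eta_a)\cdot\eta_a,
\qquad\text{where }p_a=\nabla_au+u\,\nabla_a\log\Theta_t .
\]
Let $\sigma_a(x)$ be its variance. The $\eta_a$ are independent, so the centred
conditional expectations are the projections of $P$ on mutually orthogonal
subspaces of $L^2(\PP_x)$ (Hoeffding's projections \cite{Ho}). Hence
$\Var_xP\geq\sum_a\sigma_a$. By Lemma \ref{l:var} and
$|\bar\eta_a|\leq\kappa$,
\begin{equation}\label{eq:sigma}
\sigma_a\geq c\kappa^2\big(\kappa^2u^2+|p_a|^2\big)\ \text{ if }\kappa|y_a|\leq2,
\qquad
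\sigma_a\geq c\kappa^2\frac{u^2}{|y_a|^2}\ \text{ if }\kappa|y_a|\geq1 .
\end{equation}

It remains to recover the singular weight in $\{\kappa|y_a|<1\}$. Let
$\Phi=\frac12\log\Theta_t$. The Hessian of $\log w$ is nonnegative with trace
at most $J\kappa^2$, whence $\Delta_a\Phi\leq J\kappa^2/2$. Let
$\zeta=\min\{1,(2-\kappa|y_a|)_+\}$ and $U=\zeta ue^{\Phi}$. An integration by
parts and \eqref{eq:hardy} yield
\begin{align*}
\int|\zeta p_a+u\nabla_a\zeta|^2\,\Theta_t\,dx
&=\int|\nabla_aU+U\nabla_a\Phi|^2\,dx\\
&=\int\Big(|\nabla_aU|^2+\big(|\nabla_a\Phi|^2-\Delta_a\Phi\big)U^2\Big)dx\\
&\geq\int\Big(\frac1{4|y_a|^2}-\frac{J\kappa^2}2\Big)\zeta^2u^2\,\Theta_t\,dx .
\end{align*}
Since $|\nabla\zeta|\leq\kappa$, it follows that
\[
\int_{\kappa|y_a|<1}\frac{u^2}{|y_a|^2}\,\Theta_t\,dx\leq
CJ\int_{\kappa|y_a|<2}\big(\kappa^2u^2+|p_a|^2\big)\Theta_t\,dx .
\]
In view of \eqref{eq:sigma} we obtain
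$\int u^2|y_a|^{-2}\Theta_t\,dx\leq CJ\kappa^{-2}\int\sigma_a\Theta_t\,dx$,
and we conclude by summing over $a$.
\end{pf}

\section{The averaged frequency function}\label{s:freq}

In this section $u\in H^2(\R^n)$ has compact support, $u\not\equiv0$, and
\begin{equation}\label{eq:uh}
|\Delta u+Eu|\leq\frac g\delta\,|u|+|h|
\end{equation}
for some $h\in L^2(\R^n)$. From now on we fix
\begin{equation}\label{eq:kappa}
\kappa=\sqrt{2J/c_0}\;g,\qquad\text{so that}\qquad K=\sqrt{2/c_0}\;J^{3/2}g .
\end{equation}
We wish to estimate the growth of $I$ in terms of $\Er$, where
\[
I(t)=\int u^2\,\Theta_t\,dx,\qquad
\Er(t)=\frac1{I(t)}\int h^2\,\Theta_t\,dx .
\]
For every $\eta$ and $t>0$ we introduce a new variable $z\in\R^n$ and a weight
$\Ga$ by
\[
x=\sqrt t\,z-2t\xi,\qquad
\Ga=\exp\Big(\Big(\frac{K^2}2+E\Big)t+\frac{\xi\cdot x}2-\frac{|x|^2}{8t}\Big).
\]
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the
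norm of $L^2(dz\otimes d\PP_0)$. By \eqref{eq:tilt}, for every function
$F(x,\eta)$,
\begin{equation}\label{eq:norm}
\|\Ga F\|^2=\omega(t)\int\EE_x[F^2]\,\Theta_t\,dx,\qquad
\omega(t)=t^{-n/2}e^{(K^2+2E)t}.
\end{equation}
We regard $v=\Ga u$ as a function of $(z,\eta,t)$ and define
\begin{gather*}
L=L(t)=-\Delta_z+\frac{|z|^2}{16}-\frac n4+\frac t2\big(K^2-|\xi|^2\big),\\
H(t)=\|v\|^2=\omega(t)I(t),\qquad D(t)=\langle Lv,v\rangle,\qquad
\Nf(t)=\frac{D(t)}{H(t)} .
\end{gather*}
The lowest eigenvalue of $-\Delta_z+|z|^2/16$ is $n/4$, and $|\xi|\leq K$.
Therefore
\begin{equation}\label{eq:pos}
\Nf\geq0,\qquad\|\nabla_zv\|^2\leq\Big(\Nf+\frac n4\Big)H,\qquad
\partial_tL\geq0 .
\end{equation}

\begin{Lemma}\label{l:id}
With $P$ as in \eqref{eq:P} and $\partial_t$ taken at fixed $(z,\eta)$,
\begin{gather}
Lv=t\,\Ga\Big(-\Delta u+\frac{x\cdot\nabla u}{2t}+\frac{K^2}2\,u-P\Big),
\label{eq:Lv}\\
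t\,\partial_tv=Lv+f,\qquad\text{where }f=t\,\Ga\,(\Delta u+Eu).\label{eq:ev}
\end{gather}
\end{Lemma}

\begin{pf}
We have $\Delta_z=t\Delta_x$ and $\nabla_x\log\Ga=-(x-2t\xi)/(4t)$, hence
\[
-\Ga^{-1}\Delta_zv=-t\Delta u+\frac{x-2t\xi}2\cdot\nabla u
+\Big(\frac n4-\frac{|x-2t\xi|^2}{16t}\Big)u .
\]
Since $|z|^2=|x+2t\xi|^2/t$, this gives \eqref{eq:Lv}. At fixed $z$ we have
$t\,\partial_tx=(x-2t\xi)/2$, so that
\begin{align*}
\Ga^{-1}\,t\,\partial_tv
&=\Big(\frac{K^2}2+E\Big)tu+\frac{x-2t\xi}2\cdot\nabla u
+\frac{|x|^2-|x-2t\xi|^2}{8t}\,u\\
&=t\Big(Eu+\frac{x\cdot\nabla u}{2t}+\frac{K^2}2\,u-P\Big).
\end{align*}
Comparison with \eqref{eq:Lv} proves \eqref{eq:ev}.
\end{pf}

The next statement is the monotonicity formula. The singular term of
\eqref{eq:uh} does not appear in \eqref{eq:mono}.

\begin{Proposition}\label{p:mono}
The functions $\Nf$ and $I$ are of class $C^1$ and, for all $t>0$,
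\begin{gather}
\Nf'(t)\geq-2t\,\Er(t),\label{eq:mono}\\
\Big|\frac{tI'(t)}{I(t)}-2\Nf(t)\Big|\leq
\Nf(t)+n+3\big(K^2+|E|\big)t+2t\sqrt{\Er(t)} .\label{eq:Ilog}
\end{gather}
\end{Proposition}

\begin{pf}
Since $u\in H^2$ has compact support, $t\mapsto v$ is $C^1$ with values in
$L^2(\PP_0;H^1(\R^n))$, and its support in $z$ is bounded locally uniformly in
$t$. Hence $H$ and $D$ are $C^1$ and, by \eqref{eq:ev} and \eqref{eq:pos},
\begin{equation}\label{eq:HD}
tH'=2D+2\langle f,v\rangle,\qquad tD'\geq2\|Lv\|^2+2\langle Lv,f\rangle .
\end{equation}
It follows that
\begin{equation}\label{eq:rem}
tH\Nf'\geq2\|Lv-\Nf v\|^2+2\langle Lv-\Nf v,f\rangle
\geq\|Lv-\Nf v\|^2-\|f\|^2 .
\end{equation}
By \eqref{eq:Lv}, $Lv-\Nf v=t\,\Ga\,(F_0-P)$, where $F_0$ depends on $(x,t)$
but not on $\eta$. Therefore \eqref{eq:norm}, Proposition \ref{p:hardy} and
\eqref{eq:kappa} imply
\[
\|Lv-\Nf v\|^2\geq t^2\omega\int(\Var_xP)\,\Theta_t\,dx
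\geq2g^2t^2\omega\int\frac{u^2}{\delta^2}\,\Theta_t\,dx .
\]
On the other hand, by \eqref{eq:uh} and \eqref{eq:norm},
\[
\|f\|^2\leq2g^2t^2\omega\int\frac{u^2}{\delta^2}\,\Theta_t\,dx+2t^2\Er H .
\]
Inserting these two estimates in \eqref{eq:rem} we obtain \eqref{eq:mono}.

Next, \eqref{eq:hardy} applied for each $\eta$ and \eqref{eq:pos} give
$\|v/\delta\|^2\leq4Jt^{-1}(\Nf+n/4)H$. Hence
\[
\frac{2|\langle f,v\rangle|}H
\leq4g\sqrt{Jt}\,\sqrt{\Nf+\frac n4}+2t\sqrt\Er
\leq\Nf+\frac n4+4Jg^2t+2t\sqrt\Er .
\]
Since $4Jg^2\leq2K^2$ and $tI'/I=tH'/H+n/2-(K^2+2E)t$, estimate
\eqref{eq:Ilog} follows from the first identity in \eqref{eq:HD}.
\end{pf}

\section{The doubling inequality}\label{s:doub}

\begin{pfn}{Theorem \ref{t:doub}}
The dilation $x\mapsto Rx$ changes $(E,g)$ into $(R^2E,Rg)$. Thus we may assume
$R=1$ and $\|\psi\|_{L^2(B_5)}=1$. Let $\Gamma=\Gamma(1,5)$.

\smallskip\noindent{\it Step 1: localization.}
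Let $\chi\in C^\infty_{\rm c}(B_4)$ be radial, with $0\leq\chi\leq1$, $\chi=1$
in $B_3$, $|\nabla\chi|\leq C$ and $|\Delta\chi|\leq Cn$. Then $u=\chi\psi$
satisfies \eqref{eq:uh} with $h=2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi$,
which vanishes outside $B_4\setminus B_3$. If $\zeta=\min\{1,(5-|x|)_+\}$,
then \eqref{eq:ineq} and \eqref{eq:hardy} give
\[
\int|\nabla(\zeta\psi)|^2dx=\int\big(|\nabla\zeta|^2\psi^2-\zeta^2\psi\Delta\psi\big)dx
\leq1+|E|+2g\sqrt J\,\|\nabla(\zeta\psi)\|_{L^2}.
\]
Hence $\|h\|_{L^2}\leq C\Gamma$. We can therefore choose $\tau=C\Gamma$ so that
\[
\max\Big\{n,\ K,\ \sqrt{|E|},\ \|h\|_{L^2},\ -\log\|\psi\|_{L^2(B_1)}\Big\}
\leq\frac\tau{100}.
\]
In particular $\tau\geq300$. Let $T=1/\tau$. By \eqref{eq:tilt},
$e^{-\tau/25}\leq w\leq e^{\tau/25}$ in $B_4$. Consequently, for all $t>0$,
\begin{equation}\label{eq:apriori}
I(t)\leq e^{\tau/25},\qquad I(T)\geq e^{-\tau/3},\qquad
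\Er(t)I(t)\leq e^{\tau/10-9/(4t)} .
\end{equation}
Moreover, by Proposition \ref{p:mono}, at every $t\leq eT$ such that
$\Er(t)\leq1$ we have
\begin{equation}\label{eq:good}
\Nf'(t)\geq-2t,\qquad
\Nf(t)-\frac\tau{50}\leq\frac{tI'(t)}{I(t)}\leq3\Nf(t)+\frac\tau{50}.
\end{equation}

\smallskip\noindent{\it Step 2: the frequency at time $T$.}
The function $I$ is increasing and $\frac9{4e}>\frac1{10}+\frac13$, so
\eqref{eq:apriori} implies $\Er<1$ in $[T,eT]$. By \eqref{eq:good},
$\Nf\geq\Nf(T)-1$ in this interval. Integrating the lower bound for $tI'/I$
with respect to $dt/t$, we find
\[
\Nf(T)-1-\frac\tau{50}\leq\log\frac{I(eT)}{I(T)}\leq\frac\tau{25}+\frac\tau3 .
\]
Hence $\Nf(T)+1\leq\tau/2$.

\smallskip\noindent{\it Step 3: smaller times.}
Suppose that $\Er\leq1$ in $[t_0,T]$ for some $t_0\in(0,T)$. By
\eqref{eq:good} we have $\Nf\leq\Nf(T)+1\leq\tau/2$, and so $tI'/I\leq2\tau$,
in that interval. Using $\log s\geq1-1/s$ we deduce
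\[
I(t_0)\geq(t_0/T)^{2\tau}I(T)\geq e^{5\tau/3-2/t_0}.
\]
By \eqref{eq:apriori} this forces $\Er(t_0)<1$. Since $\Er$ is continuous and
$\Er(T)<1$, we conclude that $\Er<1$ and $tI'/I\leq2\tau$ in the whole of
$(0,T]$. Therefore
\begin{equation}\label{eq:Idoub}
I(2t)\leq4^\tau I(t)\quad\text{for all }t\in(0,T/2].
\end{equation}

\smallskip\noindent{\it Step 4: from Gaussians to balls.}
Let $0<r\leq1$ and $t=r^2/(16\tau)$. By \eqref{eq:Idoub},
\[
\int_{|x|>r}u^2\,\Theta_t\,dx\leq e^{-r^2/(8t)}I(2t)
\leq e^{-2\tau}4^\tau I(t)\leq\frac12\,I(t).
\]
Hence $I(t)\leq2e^{\tau/25}\int_{B_r}\psi^2dx$, and finally
\[
\int_{B_{2r}}\psi^2\,dx\leq e^{\tau/25+r^2/t}\,I(t)
\leq e^{17\tau}\int_{B_r}\psi^2\,dx .
\]
This is the required inequality.
\end{pfn}

Since $\Sigma$ is arbitrary, Theorem \ref{t:doub} applies to balls with any
centre.

\medskip
\begin{pfn}{Corollary \ref{c:landis}}
We apply Theorem \ref{t:doub} with centre $x$ and $R=2|x|$. As
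$B_{|x|}\subset B_R(x)$ and $B_{5R}(x)\subset B_{11|x|}$, the exponent is
$O(|x|)$, and $\|\psi\|_{L^2(B_R(x))}$ is bounded away from zero for large
$|x|$. It suffices to iterate the doubling inequality $\lceil\log_2R\rceil$
times.
\end{pfn}

\section{Analytic estimates}\label{s:an}

In a fixed dimension the two lemmas of this section are well known, see
\cite{DF,Jin,Lin}. We prove them because we need the dependence on $n$.

\begin{Lemma}\label{l:ext}
Let $\Lambda$ be a positive integer and $Q=Q(0,1)$. Let $u,W$ be smooth near
$Q$, with $\Delta u=Wu$ and $|\partial^\beta W|\leq\Lambda^2|\beta|!$ in $Q$
for all multi-indices $\beta$. Then $u$ extends holomorphically to the
polydisc $\{\max_i|z_i|<1/(16n^2)\}\subset\mathbb C^n$, where it is bounded by
$2^{\Lambda+1}\max_Q|u|$.
\end{Lemma}

\begin{pf}
Let $d(x)=1-\max_i|x_i|$ and
\[
m_k=\max_{|\beta|=k}\,\max_Q\frac{d^k|\partial^\beta u|}{k!},\qquad
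S_k=m_0+\dots+m_k .
\]
Fix $k\geq0$, an interior point $x$ of $Q$, and $r=d(x)/(k+1+\Lambda)$. In
$Q(x,r)$ we have $d^{-j}\leq e\,d(x)^{-k}$ for $0\leq j\leq k$. Hence, for
$|\beta|=k$, the Leibniz formula gives in that cube
\[
|\partial^\beta u|\leq e\,k!\,d(x)^{-k}S_k,\qquad
|\Delta\partial^\beta u|\leq e\,\Lambda^2k!\,d(x)^{-k}S_k .
\]
We apply to $F=\partial^\beta u$ the gradient estimate \cite[Section 3.4]{GT}
\[
|\partial_iF(x)|\leq\frac nr\max_{Q(x,r)}|F|+\frac r2\max_{Q(x,r)}|\Delta F|
\]
and obtain $m_{k+1}\leq e(n+\frac12)\frac{k+1+\Lambda}{k+1}S_k$. Thus
$S_{k+1}\leq4n\frac{k+1+\Lambda}{k+1}S_k$, and
\[
m_k\leq(4n)^k\binom{k+\Lambda}{k}m_0\leq2^\Lambda(8n)^km_0 .
\]
So $u$ is analytic inside $Q$, and its Taylor series at $0$ is dominated by
$2^\Lambda m_0\sum_k\big(8n\sum_i|z_i|\big)^k$. The lemma follows.
\end{pf}

\begin{Lemma}\label{l:zeros}
Let $F\not\equiv0$ be holomorphic in $\{\max_i|z_i|<5\}$ and real at real
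points, with $|F|\leq1$. Then, with $Q=Q(0,1)$,
\[
\Ha^{n-1}(Z(F)\cap Q)\leq Cn^2\,|Q|\,\log\frac1{\max_Q|F|}.
\]
\end{Lemma}

\begin{pf}
Let first $\phi$ be holomorphic in the disc $\{|s|<2\}\subset\mathbb C$, with
$|\phi|\leq1$ and $\phi(0)\neq0$. We claim that
\begin{equation}\label{eq:1d}
\int_0^1\log\frac1{|\phi(s)|}\,ds\leq C\log\frac1{|\phi(0)|}.
\end{equation}
Indeed $-\log|\phi|$ is the sum of a nonnegative harmonic function and of the
Green functions of the disc with poles at the zeros $s_k$ of $\phi$. For the
harmonic part, and for the poles with $|s_k|\geq3/2$, the estimate follows from
Harnack's inequality. If $|s_k|<3/2$, the Green function is at most
$\log(4/|s-s_k|)$, whose integral over $(0,1)$ is bounded, while its value at
$0$ is at least $\log(4/3)$. This proves \eqref{eq:1d}.

Let $x_*\in Q$ be a maximum point of $|F|$ in $Q$. As in \cite{BG}, we restrict
$F$ to the rays issuing from $x_*$. If $\nu$ is the outer normal to
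$\partial Q$, then by \eqref{eq:1d}
\begin{align*}
\int_Q\log\frac1{|F|}\,dx
&=\int_{\partial Q}(y-x_*)\cdot\nu
\int_0^1\log\frac1{|F(x_*+s(y-x_*))|}\,s^{n-1}ds\,d\Ha^{n-1}(y)\\
&\leq Cn\,|Q|\,\log\frac1{|F(x_*)|}.
\end{align*}
For $x\in Q$ let $k_i(x)$ be the number of zeros of $F$ on the segment of $Q$
through $x$ parallel to the $i$-th axis. Jensen's formula in a disc of radius
$4$ gives $k_i(x)\log2\leq-\log|F(x)|$. The zero set of $F$ in $Q$ is covered
by countably many smooth hypersurfaces, and a unit vector has $\ell^1$ norm at
least one. Hence the area formula, applied to the $n$ coordinate projections,
gives $\Ha^{n-1}(Z(F)\cap Q)\leq\frac12\sum_i\int_Qk_i\,dx$. The last three
estimates prove the lemma.
\end{pf}

\section{The measure of the nodal set}\label{s:nod}

We first prove a local result for a general class of potentials.

\begin{Theorem}\label{t:loc}
Let $V\in C^\infty(B_{17R}\setminus\Sigma)$ satisfy, for some $A\geq1$, $g>0$
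and all $\beta$,
\begin{equation}\label{eq:an}
|\partial^\beta V|\leq g\,A^{|\beta|}\,|\beta|!\;\delta^{-1-|\beta|}.
\end{equation}
If $\psi\in H^2(B_{17R})$ solves \eqref{eq:S} and $\psi\not\equiv0$ in $B_R$,
then
\[
\frac{\Ha^{n-1}(Z(\psi)\cap B_R)}{|B_R|}\leq CA^2n^6J\;\frac{\Gamma(R,17R)}R .
\]
\end{Theorem}

\begin{pf}
We may assume $R=1$ and $\|\psi\|_{L^2(B_{17})}=1$, and we write
$\Gamma=\Gamma(1,17)$. The set $\Sigma$ is $\Ha^{n-1}$-null and $\psi$ is
smooth outside it. For $x\in B_2\setminus\Sigma$ let
\[
\rho=\rho(x)=\frac{\min\{\delta(x),1\}}{2A\sqrt n},\qquad
\ell=\ell(x)=\frac{\rho(x)}{80n^2},\qquad Q_x=Q(x,\ell(x)).
\]

\smallskip\noindent{\it Step 1: the estimate in one cube.}
We have $B_1\subset B_3(x)$ and $B_{15}(x)\subset B_{17}$. Iterating Theorem
\ref{t:doub}, with centre $x$ and $R=3$, and using $|Q_x|\leq1$, we obtain
\begin{equation}\label{eq:low}
\max_{Q_x}|\psi|\geq\|\psi\|_{L^2(B_\ell(x))}\geq\ell^{\,C\Gamma}.
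\end{equation}

Let $\Lambda=\lceil\sqrt{g+|E|}\,\rceil\leq C\Gamma$ and $y\in Q(x,\rho)$. In
$B_{\rho/2}(y)$ we have $\delta\geq\delta(x)/4$, and hence
$\rho^2|V-E|\leq2\Lambda^2$. Thus, with one additional variable $s$, the
function $\psi^2\cosh(2\Lambda s/\rho)$ is subharmonic in the ball of
$\R^{n+1}$ with centre $(y,0)$ and radius $\rho/2$. This ball contains a cube
of side $\rho^2$, so the mean value inequality gives
$\psi(y)^2\leq e^\Lambda\rho^{-2(n+1)}$. Therefore
$|\psi|\leq\ell^{-C\Gamma}$ in $Q(x,\rho)$.

In $Q(x,\rho)$ we have $\delta\geq\delta(x)/2$. By \eqref{eq:an}, the function
$W(z)=\rho^2(V(x+\rho z)-E)$ then satisfies the assumption of Lemma
\ref{l:ext}. It follows that $z\mapsto\psi(x+\ell z)$ extends holomorphically
to $\{\max_i|z_i|<5\}$, where it is bounded by $\ell^{-C\Gamma}$. Lemma
\ref{l:zeros} and \eqref{eq:low} now yield
\begin{equation}\label{eq:cube}
\frac{\Ha^{n-1}(Z(\psi)\cap Q_x)}{|Q_x|}
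\leq Cn^2\,\Gamma\,\frac{\log(1/\ell)}{\ell}
\leq\frac{Cn^2\,\Gamma}{\ell^{6/5}}
\leq CA^2n^5\,\Gamma\Big(1+\frac1{\delta(x)^2}\Big).
\end{equation}

\smallskip\noindent{\it Step 2: integration over the centres.}
Let $B'=B_{1+1/n}$, so that $|B'|\leq e|B_1|$. If $y\in B_1\setminus\Sigma$
and $x\in Q(y,(1-\frac1n)\ell(y))$, then $x\in B'$ and
$|\ell(x)-\ell(y)|\leq\ell(y)/n$. In particular $y\in Q_x$. Hence
\[
\int_{\{x\in B':\,y\in Q_x\}}\frac{dx}{|Q_x|}
\geq\Big(\frac{n-1}{n+1}\Big)^{n}\geq\frac18 .
\]
We integrate this inequality over $y\in Z(\psi)\cap B_1\setminus\Sigma$. By
Fubini's theorem and \eqref{eq:cube},
\[
\Ha^{n-1}(Z(\psi)\cap B_1)\leq CA^2n^5\,\Gamma\int_{B'}
\Big(1+\sum_{a=1}^J\frac1{|y_a|^2}\Big)dx .
\]
The ratio of the volumes of the unit balls of $\R^{n-3}$ and $\R^n$ is at most
$Cn^{3/2}$. Thus
$|B'\cap\{|y_a|<s\}|\leq\min\{1,Cn^{3/2}s^3\}\,|B'|$ for all $s>0$, which
implies $\int_{B'}|y_a|^{-2}dx\leq Cn|B_1|$. The proof is complete.
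\end{pf}

Both Coulomb kernels satisfy
\begin{equation}\label{eq:G}
|\partial^\beta G(y)|\leq C^{1+|\beta|}\,|\beta|!\;d^{-1-|\beta|},
\end{equation}
where $d$ is the distance of $y$ from the nearest pole. This follows from the
interior estimates for harmonic functions in $B_{d/2}(y)$, applied to $G$ in
the Euclidean case and to $G-\frac{2\pi}3|\cdot-y|^2$ in the periodic one. In
the next two proofs we may assume $g>0$: if $g=0$, we replace it by a positive
number which we then let tend to zero.

\medskip
\begin{pfn}{Theorem \ref{t:mol}}
Let $\Sigma$ be the union of the subspaces $\{x^i=x^j\}$ and $\{x^i=X^m\}$, so
that $J\leq(N+M)^2$. By \eqref{eq:G}, condition \eqref{eq:an} holds with
$A=C$ and with $Cg$ in place of $g$. The logarithm in \eqref{eq:Gamma} is at
most $\log2$. Since $n^6J\cdot\max\{n,J^{3/2}\}\leq C(N+M)^{11}$, the
conclusion follows from Theorem \ref{t:loc}.
\end{pfn}

\begin{pfn}{Theorem \ref{t:torus}}
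{\it Upper bound.} We lift $\psi$ to a periodic function $\tilde\psi$ on
$\R^n$ and set $R=\sqrt n$. Let $x_0\in\R^n$. The ball $B_R(x_0)$ contains a
unit cube, and $B_{17R}(x_0)$ is covered by at most $(35\sqrt n)^n$ unit cubes.
Hence, for these balls, the logarithm in \eqref{eq:Gamma} is at most
$Cn\log n$.

Let $\Sigma$ be the union of those subspaces $\{x^i-x^j=k\}$ and
$\{x^i=X^m+k\}$, $k\in\Z^3$, which meet $B_{17R+1}(x_0)$. Their number is
\[
J\leq C(N+M)^2R^3\leq C(N+M)^{7/2}.
\]
Every point of $\R^3$ is at distance less than $1$ from $\Z^3$. So, for each
term of $V$ and each point of $B_{17R}(x_0)$, the nearest singular subspace is
part of $\Sigma$. By \eqref{eq:G}, condition \eqref{eq:an} holds in this ball
with $A=C$ and with $Cg$ in place of $g$. As
$n^6J^{5/2}\leq C(N+M)^{15}$, Theorem \ref{t:loc} gives
\[
\frac{\Ha^{n-1}(Z(\tilde\psi)\cap B_R(x_0))}{|B_R|}
\leq C(N+M)^{15}\big(1+\sqrt{|E|}+g\big).
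\]
The mean of the left hand side over $x_0\in[0,1]^n$ is $\Ha^{n-1}(Z(\psi))$,
and \eqref{eq:main} follows.

\smallskip\noindent{\it Lower bound.} We use Logunov's theorem
\cite[Theorem 1.2]{L2} in the scaled form which is used in that paper to treat
eigenfunctions. It states that, given a smooth Riemannian metric near a point
$O\in\R^d$, there are a neighborhood $\mathcal U$ of $O$ and $c_1>0$ such that
\[
\Ha^{d-1}(Z(U)\cap B_r(p))\geq c_1r^{d-1}
\]
whenever $B_r(p)\subset\mathcal U$, $U$ is harmonic for the metric in $B_r(p)$,
and $U(p)=0$.

Fix a point $\bar x$ near which $V$ is smooth, and $b>0$ such that $V+b\geq1$
near $\bar x$. For $E>0$ the function
$U(x,t,s)=\psi(x)\,e^{t\sqrt{E+b}}\cos s$ solves
\[
\mathop{\rm div}(\mathsf A\nabla U)=0,\qquad
\mathsf A=\mathop{\rm diag}(1,\dots,1,V(x)+b),
\]
near $O=(\bar x,0,0)\in\R^{n+2}$. It is therefore harmonic for the metric
$(\det\mathsf A)^{1/n}\mathsf A^{-1}$, which does not depend on $E$. Near $O$
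its zero set is $Z(\psi)\times\R^2$. Hence there is a ball $B$ centred at
$\bar x$, depending only on $V$, such that
\begin{equation}\label{eq:nad}
\Ha^{n-1}(Z(\psi)\cap B_r(x))\geq\frac{c_1}4\,r^{n-1}
\quad\text{if }B_r(x)\subset B\text{ and }\psi(x)=0 .
\end{equation}
For large $E$ we have $E-V\geq E/2$ in $B$. Comparison with the first Dirichlet
eigenfunction shows that $\psi$ has a zero in every ball of radius
$r=C_n/\sqrt E$ contained in $B$, for a suitable $C_n$ depending only on $n$.
Thus $B$ contains at least $c_2r^{-n}$ disjoint balls of radius $r$ centred at
zeros of $\psi$, with $c_2=c_2(B)>0$. Summing \eqref{eq:nad} over them we obtain
$\Ha^{n-1}(Z(\psi))\geq c_V\sqrt E$.
\end{pfn}

\begin{Example}\label{ex}
The term $g$ in \eqref{eq:main} cannot be replaced by $o(g)$. Let $N=2$, $M=0$
and $q_{12}=-g$. Let $\lambda(g)$ be the lowest eigenvalue of $-2\Delta-gG$ on
$\T^3$, with eigenfunction $\phi_g$. For every integer $k\geq1$,
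\[
\psi(x^1,x^2)=\phi_g(x^1-x^2)\,\sin\big(2\pi k\,(x^1_1+x^2_1)\big)
\]
solves \eqref{eq:S} with $E=\lambda(g)+8\pi^2k^2$, and
$\Ha^5(Z(\psi))\geq2k$. The function $\lambda$ is continuous and
$\lambda(0)=0$. A test function concentrated at scale $C/g$ shows that
$\lambda(g)\leq-cg^2$ for large $g$. Hence there are couplings $g_k\leq Ck$,
$g_k\to\infty$, for which $E=0$ and $\Ha^5(Z(\psi))\geq cg_k$.

Nor can the constant in \eqref{eq:main} be independent of $N$. For $V=0$, the
product of the $3N$ functions $\sin(2\pi x^i_l)$ has $E=12\pi^2N$ and a nodal
set of measure $6N$.
\end{Example}

\end{document}
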